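\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Sharp thresholds for box crossings in plaquette percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanazawa, Bobrowski and Skraba asked whether the crossing of a box by a
$k$-chain of open plaquettes has a sharp threshold. We show that it does for
almost every box, in all dimensions and over every field: whatever the base of
the box, only boundedly many thicknesses give a threshold window wider than a
given constant. In dimension $2k$ we show that the transition takes place at
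$p=1/2$, provided that the sides of the cube may be moved by an amount tending
to infinity arbitrarily slowly. For exact cubes the question remains open.
\end{abstract}

\section{Introduction}

Fix integers $1\le k<d$ and a field $\F$, and put $\ell=d-k$. A {\em plaquette}
is a $k$-dimensional unit face of the lattice $\Z^d$. In {\em plaquette
percolation} each plaquette is {\em open} with probability $p$ and {\em closed}
otherwise, independently of the others; we write $\Pr_p$ for this measure.
For $k=1$ the model is bond percolation.

For positive integers $n$ and $m$, let
\[
 B(n,m)=[0,n]^k\times[1,m]^{\ell}.
\]
We call $[0,n]^k$ the {\em base} of this box and $m$ its {\em thickness}. The
{\em rim} is the set of points of the box that lie over the boundary of the base.
Let $z$ be a $k$-chain with coefficients in $\F$, made up of plaquettes that lie
in the box but not in the rim, and suppose that $\partial z$ lies in the rim.
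The {\em degree} of $z$ is the sum of its coefficients on the plaquettes
$[0,1]^k\times\{y\}$, and $z$ is a {\em crossing} if its degree is not zero.
Informally, a crossing is a surface stretched across the box whose projection
covers the base. Let $H_k(n,m)$ be the event that some crossing uses only open
plaquettes. For $k=1$ this says that an open path joins two opposite faces.

As $p$ goes from $0$ to $1$, the probability of $H_k(n,m)$ increases continuously
and strictly from $0$ to $1$. Let $p_\alpha(n,m)$ be the value of $p$ at which it
equals $\alpha$, and let
\[
 w_\eps(n,m)=p_{1-\eps}(n,m)-p_\eps(n,m)
\]
be the width of the {\em threshold window}. A sequence of boxes has a {\em sharp
threshold} if $w_\eps\to0$ for every fixed $0<\eps<1/2$.

In the plane, squares have a sharp threshold at $p=1/2$, by the work of
Harris~\cite{Harris} and Kesten~\cite{Kesten}. Random surfaces of plaquettes were
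studied in 1983 by Aizenman, Chayes, Chayes, Fr\"ohlich and Russo~\cite{ACCFR},
who used the fact that for $k=d-1$ the model is dual to bond percolation.
For $2\le k\le d-2$ there is no such reduction, and much less is known.
Bobrowski and Skraba~\cite{BS} initiated the study of random cycles that wrap
around a torus. For plaquettes on the torus, Duncan, Kahle and
Schweinhart~\cite{DKS} proved that these cycles have a sharp threshold, located
at $1/2$ when $d=2k$, if the characteristic of $\F$ is not $2$. Schweinhart and
Shuman~\cite{SS} obtained an analogue for Voronoi percolation. These proofs rest
on the theorem of Friedgut and Kalai~\cite{FK}, and so on the translations of
the torus.

Recently, Kanazawa, Bobrowski and Skraba~\cite{KBS} asked whether the existence
of a box-crossing open $k$-chain has a sharp threshold. As far as we know, no
result of this kind has been proved for $2\le k\le d-2$. Our first theorem gives
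a positive answer for almost every box.

\begin{theorem}\label{th_most}
There is an absolute constant $C$ such that, for all $0<\eps\le1/4$, $0<\eta<1$
and $n\ge1$, there are at most $\eps^{-C/\eta}$ positive integers $m$ with
$w_\eps(n,m)>\eta$.
\end{theorem}

The bound does not depend on $n$, $k$, $d$ or $\F$. In particular, if
$\omega(n)\to\infty$, then some sequence of boxes $B(n,m)$ with
$|m-n|\le\omega(n)$ has a sharp threshold. Also, for fixed $\eps$ the window has
width $O(1/\log n)$ for all but $\sqrt n$ values of $m$.

Our second theorem locates the transition in the middle dimension.

\begin{theorem}\label{th_half}
There is an absolute constant $c>0$ such that, if $d=2k$ and $0<\delta<1/2$,
then for all $n,M\ge1$ we have
\[
 \Pr_{1/2+\delta}\bigl(H_k(n,n+M)\bigr)\ge1-3M^{-c\delta}
 \quad\hbox{and}\quad
 \Pr_{1/2-\delta}\bigl(H_k(n+M,n)\bigr)\le3M^{-c\delta}.
\]
\end{theorem}

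Thus, given $p>1/2$, a fixed number of extra layers makes the crossing
probability exceed $0.99$, however large the cube.

These results fall short of a complete answer to the question in~\cite{KBS}.
We have not shown that $m=n$ is never among the exceptional thicknesses of
Theorem~\ref{th_most}, and we obtain a limiting threshold only along
subsequences.

The difficulty is that a box has very few symmetries. For planar bond
percolation, Bollob\'as and Riordan~\cite{BR} dealt with this by taking the union
of the translates of a crossing event around a torus, and then returning to a
single rectangle by a correlation inequality. In their argument the sides of the
rectangle change by a constant factor. In the plane the loss can be made good by
gluing paths together, but two surfaces that meet at a point cannot be glued.
We too shall take a union of translates, but we shall show that translates by at
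most $M$ steps are enough, where $M$ bears no relation to the size of the box.
For this we combine an inequality of Talagrand~\cite{Tal} with averaging over
translates, a device that Benjamini, Kalai and Schramm~\cite{BKS} used in first
passage percolation. In a related spirit, Muirhead, Rivera and
Vanneuville~\cite{MRV} obtained sharp thresholds for planar Gaussian fields by
showing that the pivotal point is delocalized.

Section~\ref{sec_prelim} contains the two probabilistic results that we quote,
and Section~\ref{sec_dual} the duality between $k$-crossings and
$\ell$-crossings. The general result about translates is proved in
Section~\ref{sec_trans}, and Theorems~\ref{th_most} and~\ref{th_half} are deduced
in Section~\ref{sec_box}. We pass to the limit in Section~\ref{sec_limit}, and end
with some remarks on what remains to be done.

\section{Preliminaries}\label{sec_prelim}

Let $X$ be a countable set whose elements are open independently with
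probability $p$, where $0<p<1$. All our events and functions depend on only
finitely many elements. For a function $f$ and $x\in X$, let $D_xf$ be the value
of $f$ with $x$ made open minus its value with $x$ made closed. An event $A$ is
{\em increasing} if $D_x1_A\ge0$ for all $x$, and the {\em influence} of $x$ on
$A$ is then $I_x(A)=\E_p(D_x1_A)$. We need the Margulis--Russo formula;
see~\cite{Russo}.

\begin{lemma}\label{l_russo}
If $A$ is increasing, then $\frac{d}{dp}\Pr_p(A)=\sum_xI_x(A)$.
\end{lemma}

We also need Talagrand's inequality~\cite[Theorem 1.5]{Tal}. Here the norms are
taken with respect to $\Pr_p$, and terms with $D_xf=0$ are omitted.

\begin{theorem}\label{th_tal}
There is an absolute constant $C_0\ge1$ such that, for every $p$ and every real
function $f$,
\[
 \Var_p(f)\le C_0\sum_x
 \frac{\|D_xf\|_2^2}{1+\log\bigl(\|D_xf\|_2/\|D_xf\|_1\bigr)}.
\]
\end{theorem}

The statement in~\cite{Tal} has an additional factor $\log(2/(p(1-p)))$, and uses
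a normalized difference $\Delta_xf$ with
$\|\Delta_xf\|_2^2=p(1-p)\|D_xf\|_2^2$ and
$\|\Delta_xf\|_1=2p(1-p)\|D_xf\|_1$. It implies the form above, since
$p(1-p)\log(2/(p(1-p)))$ is bounded and $2\sqrt{p(1-p)}\le1$.

It will be convenient to measure probabilities by their log-odds. If $A$ is
{\em non-trivial}, meaning that neither $A$ nor its complement is empty, set
\[
 L_p(A)=\log\frac{\Pr_p(A)}{1-\Pr_p(A)}.
\]
For increasing events this is monotone in both $p$ and $A$.

\section{Duality}\label{sec_dual}

The next lemma is a form of Alexander duality; closely related statements appear
in~\cite{ACCFR} and~\cite{DKS}. As the exact side lengths matter to us, we give a
proof.

\begin{lemma}\label{l_dual}
For all $n$, $m$ and $p$ we have
\[
 \Pr_p\bigl(H_k(n,m)\bigr)+\Pr_{1-p}\bigl(H_\ell(m,n)\bigr)=1,
\]
where the second term refers to $\ell$-dimensional plaquettes in the box
$[0,m]^\ell\times[1,n]^k$.
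\end{lemma}

\begin{proof}
Let $U_n$ be the chain complex of $[0,n]$ relative to its endpoints. It has edges
$e_1,\dots,e_n$ and vertices $v_1,\dots,v_{n-1}$, with
$\partial e_i=v_i-v_{i-1}$ and $v_0=v_n=0$. Let $V_m$ be the chain complex of
$[1,m]$. It has vertices $u_1,\dots,u_m$ and edges $f_1,\dots,f_{m-1}$, with
$\partial f_i=u_{i+1}-u_i$. Each complex has one-dimensional homology, in degree
$1$ for $U_n$ and in degree $0$ for $V_m$.

The chain complex of $B(n,m)$ relative to its rim is
$K=U_n^{\otimes k}\otimes V_m^{\otimes\ell}$. By the K\"unneth formula, its
homology is one-dimensional and lies in degree $k$. The degree defined in the
introduction is a $k$-cocycle, say $\gamma$, and it takes the value $1$ on the
flat cycle $[0,n]^k\times\{y\}$. Hence $\gamma$ generates the cohomology, and the
crossings are exactly the $k$-cycles of $K$ that are not boundaries.

In $U_n$ the coboundary of $v_i^*$ is $e_i^*-e_{i+1}^*$. Thus the map
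$e_i^*\mapsto u_i$, $v_i^*\mapsto-f_i$ identifies the cochain complex of $U_n$
with $V_n$, reversing degrees. By transposition, the cochain complex of $V_m$ is
identified with $U_m$. Taking tensor products and reordering the factors, we
identify the cochain complex of $K$ with
$K'=U_m^{\otimes\ell}\otimes V_n^{\otimes k}$, each $j$-cell corresponding, up to
sign, to a $(d-j)$-cell. Declare an $\ell$-cell of $K'$ to be open if the
corresponding $k$-cell of $K$ is closed. Then $H_\ell(m,n)$ holds if and only if
some cocycle cohomologous to $\gamma$ is supported on the closed plaquettes
of $K$.

Let $Z$ be the space of $k$-cycles of $K$, and $S$ the span of the open
plaquettes. The event $H_k(n,m)$ fails if and only if $\gamma$ vanishes on
$Z\cap S$, that is, if and only if
\[
 \gamma\in(Z\cap S)^\perp=Z^\perp+S^\perp.
\]
Now $Z^\perp$ is the space of coboundaries, and $S^\perp$ is the space of
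cochains supported on closed plaquettes. So $H_k(n,m)$ fails exactly when
$H_\ell(m,n)$ holds.
\end{proof}

\begin{corollary}\label{c_half}
If $d=2k$, then $\Pr_{1/2}(H_k(n,n))=1/2$ for every $n$.
\end{corollary}

\section{A sharp threshold for unions of translates}\label{sec_trans}

Let $\tau$ be a permutation of $X$ all of whose orbits are infinite; for us it
will be a unit translation of the lattice. It acts on events, preserving their
probabilities. For an event $A$, write
\[
 A^{[M]}=A\cup\tau A\cup\dots\cup\tau^MA.
\]
The point of the following theorem is that it makes no reference to the number
of elements on which $A$ depends.

\begin{theorem}\label{th_trans}
There is an absolute constant $c>0$ such that, if $A$ is a non-trivial increasing
event, $0<p<q<1$ and $M\ge1$, then
\[
 L_q\bigl(A^{[M]}\bigr)\ge L_p(A)+c(q-p)\log M-1.
\]
\end{theorem}

The idea is that the odds of $A$ can always be improved in one of two ways.
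Either they increase quickly with $p$, or the translates of $A$ are on average
weakly correlated, so that their union is substantially more likely than $A$.
Put $c_0=1/(24C_0)$.

\begin{lemma}\label{l_step}
Let $A$ be a non-trivial increasing event, and let $N\ge2$. If
$\frac{d}{dp}L_p(A)\le c_0\log N$ at some $p$, then at this $p$ we have
\[
 L_p\bigl(A^{[N-1]}\bigr)\ge L_p(A)+1.
\]
\end{lemma}

\begin{proof}
Write $\mu=\Pr_p(A)$ and $I=\sum_xI_x(A)$. By Lemma~\ref{l_russo}, our assumption
is that
\begin{equation}\label{eq_I}
 I\le c_0\,\mu(1-\mu)\log N.
\end{equation}
Let
\[
 g=\frac1N\sum_{i=0}^{N-1}1_{\tau^iA},\qquad
 a_x=\|D_xg\|_1,\qquad b_x=\|D_xg\|_2^2.
\]
As $0\le D_xg\le1$, we have $a_x^2\le b_x\le a_x$. Also
$a_x=N^{-1}\sum_{i=0}^{N-1}I_{\tau^{-i}x}(A)$. The elements $\tau^{-i}x$ are
distinct, so
\[
 \sum_xa_x=I
 \qquad\hbox{and}\qquad
 a_x\le\frac IN\le N^{-1/2}.
\]

We claim that, whenever $a_x>0$,
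\begin{equation}\label{eq_term}
 \frac{b_x}{1+\log(\sqrt{b_x}/a_x)}\le\frac{8a_x}{\log N}.
\end{equation}
If $b_x\le a_x^{3/2}$, then the left side is at most
$b_x\le a_xN^{-1/4}\le4a_x/\log N$. Otherwise
$\sqrt{b_x}/a_x\ge a_x^{-1/4}\ge N^{1/8}$, and \eqref{eq_term} follows from
$b_x\le a_x$. This proves the claim.

Summing \eqref{eq_term} over $x$, and using Theorem~\ref{th_tal} and
\eqref{eq_I}, we obtain
\[
 \Var_p(g)\le\frac{8C_0I}{\log N}\le\frac{\mu(1-\mu)}3.
\]
Now $A^{[N-1]}$ is the event that $g>0$, and $\E_p(g)=\mu$. By the
Cauchy--Schwarz inequality,
\[
 \Pr_p\bigl(A^{[N-1]}\bigr)\ge\frac{\mu^2}{\mu^2+\Var_p(g)}
 \ge\frac{3\mu}{3\mu+(1-\mu)}.
\]
Thus the odds of $A^{[N-1]}$ are at least three times those of $A$. As
$\log3>1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_trans}]
We take $c=c_0/4$. If $M<4$ then $c(q-p)\log M<1$, and the result follows from
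monotonicity. Suppose that $M\ge4$, and put
\[
 N=\lfloor\sqrt M\rfloor,\qquad \kappa=c_0\log N,\qquad
 J=\lfloor\kappa(q-p)\rfloor.
\]
For $0\le j\le J$, let $r_j=p+j/\kappa$ and $A_j=A^{[j(N-1)]}$. Each $A_j$ is
increasing and non-trivial, and $A_{j+1}=A_j^{[N-1]}$. We claim that for $j<J$,
\begin{equation}\label{eq_gain}
 L_{r_{j+1}}(A_{j+1})\ge L_{r_j}(A_j)+1.
\end{equation}
If the derivative of $L_r(A_j)$ exceeds $\kappa$ throughout $[r_j,r_{j+1}]$, then
$L_{r_{j+1}}(A_j)\ge L_{r_j}(A_j)+1$, which suffices since $A_j\subset A_{j+1}$.
If not, then Lemma~\ref{l_step} applies to $A_j$ at some $r$ in this interval,
and
\[
 L_{r_{j+1}}(A_{j+1})\ge L_r(A_{j+1})\ge L_r(A_j)+1\ge L_{r_j}(A_j)+1.
\]
This proves \eqref{eq_gain}.

We have $r_J\le q$ and $J(N-1)\le N^2\le M$, so summing \eqref{eq_gain} gives
$L_q(A^{[M]})\ge L_p(A)+J$. Finally, $M<(N+1)^2\le N^4$, so
$J\ge c(q-p)\log M-1$.
\end{proof}

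\section{Thickening a box}\label{sec_box}

Let $X$ be the set of plaquettes, and let $\tau$ be the unit translation in the
last coordinate. For $0\le i\le M$, the box $\tau^iB(n,m)$ lies in $B(n,m+M)$
and has the same base. A crossing of the former is therefore a crossing of the
latter, so $H_k(n,m)^{[M]}\subset H_k(n,m+M)$. Theorem~\ref{th_trans} now gives
the following.

\begin{corollary}\label{c_thick}
For all $n,m,M\ge1$ and $0<p<q<1$,
\[
 L_q\bigl(H_k(n,m+M)\bigr)\ge L_p\bigl(H_k(n,m)\bigr)+c(q-p)\log M-1.
\]
\end{corollary}

Roughly speaking, once the thickness has grown by $M$, the whole window lies
below its old starting point. A wide window thus forces the threshold to move a
long way, and there is room for this to happen only a few times.

\begin{proof}[Proof of Theorem~\ref{th_most}]
Fix $n$, and write $s(m)=p_\eps(n,m)$ and $t(m)=p_{1-\eps}(n,m)$. Both sequences
are non-increasing. Let $M=\lceil\eps^{-6/(c\eta)}\rceil$. As
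$\log(1/\eps)\ge1$, we have
\[
 c\,\frac\eta2\log M-1\ge2\log\frac1\eps\ge2\log\frac{1-\eps}\eps.
\]
It follows that, for every $m$,
\[
 t(m+M)\le s(m)+\eta/2.
\]
Indeed, this is trivial if the right side is at least $1$, and otherwise it is
Corollary~\ref{c_thick} with $p=s(m)$ and $q=s(m)+\eta/2$.

Hence, if $w_\eps(n,m)=t(m)-s(m)>\eta$, then $t(m)-t(m+M)>\eta/2$. But the
differences $t(m)-t(m+M)$ are non-negative, and their sum telescopes:
\[
 \sum_{m\ge1}\bigl(t(m)-t(m+M)\bigr)\le\sum_{m=1}^Mt(m)\le M.
\]
So there are at most $2M/\eta\le(4/\eta)\,\eps^{-6/(c\eta)}$ such values of $m$.
Since $4/\eta\le4^{1/\eta}\le\eps^{-1/\eta}$, the theorem holds with $C=1+6/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_half}]
By Corollary~\ref{c_half} we have $L_{1/2}(H_k(n,n))=0$, so
Corollary~\ref{c_thick} gives
\[
 L_{1/2+\delta}\bigl(H_k(n,n+M)\bigr)\ge c\delta\log M-1.
\]
An event with log-odds $L$ fails with probability at most $\exp(-L)$, which gives
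the first inequality. The second follows from the first by Lemma~\ref{l_dual}.
\end{proof}

\section{Limiting thresholds}\label{sec_limit}

We now consider boxes whose aspect ratio converges. First we check that their
thresholds stay away from $0$ and $1$.

\begin{lemma}\label{l_away}
For all $n$, $m$ and $p$ we have
\[
 1-n^k\bigl(2d(1-p)\bigr)^m\le\Pr_p\bigl(H_k(n,m)\bigr)\le m^\ell(2dp)^n.
\]
\end{lemma}

\begin{proof}
Let $z$ be an open crossing, and let $G$ be the grid $[0,n]\times[1,m]^\ell$.
Give each edge $e$ of $G$ the coefficient that $z$ has on the plaquette
$[0,1]^{k-1}\times e$. For a vertex $v$ of $G$, every plaquette of the box
containing the cell $[0,1]^{k-1}\times\{v\}$ is of this form. We thus obtain an
$\F$-valued flow on $G$, conserved at all vertices outside the two end faces.
The total flow out of the first end face is the degree of $z$, which is not
zero, so the support of the flow contains a path joining the end faces.

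There are at most $m^\ell(2d)^n$ choices for the first $n$ edges of such a path,
and the corresponding plaquettes are all open with probability $p^n$. This is the
upper bound. The lower bound follows from it by Lemma~\ref{l_dual}.
\end{proof}

\begin{theorem}\label{th_limit}
Every sequence of integers tending to infinity has a subsequence $(n_j)$ for
which there is a non-increasing function
$\lambda:(0,\infty)\to[\frac1{2d},1-\frac1{2d}]$ with the following property. If
$\lambda$ is continuous at $\rho$ and $m_j/n_j\to\rho$, then
\[
 \Pr_p\bigl(H_k(n_j,m_j)\bigr)\to
 \begin{cases}
 0&\text{if }p<\lambda(\rho),\\
 1&\text{if }p>\lambda(\rho).
 \end{cases}
\]
If $d=2k$, then $\lambda(1)=1/2$.
\end{theorem}

As $\lambda$ is monotone, only countably many aspect ratios $\rho$ are excluded.

\begin{proof}
The functions $\rho\mapsto p_{1/2}(n,\lceil\rho n\rceil)$ are bounded and
non-increasing. By Helly's selection theorem they converge pointwise, along some
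subsequence $(n_j)$, to a non-increasing function $\lambda$. The bounds on
$\lambda$ follow from Lemma~\ref{l_away}, and the last assertion from
Corollary~\ref{c_half}.

Suppose that $\lambda$ is continuous at $\rho$ and that $\lambda(\rho)<p<1$.
Choose $\rho'<\rho$ and $p'$ with $\lambda(\rho')<p'<p$, and put
$m_j'=\lceil\rho'n_j\rceil$. For large $j$ we have
$L_{p'}(H_k(n_j,m_j'))\ge0$. As $m_j-m_j'\to\infty$, Corollary~\ref{c_thick}
shows that $L_p(H_k(n_j,m_j))\to\infty$.

If $0<p<\lambda(\rho)$, choose instead $\rho'>\rho$ and $p'$ with
$p<p'<\lambda(\rho')$, and define $m_j'$ as before. For large $j$ we have
$L_{p'}(H_k(n_j,m_j'))\le0$, so
\[
 L_p\bigl(H_k(n_j,m_j)\bigr)\le1-c(p'-p)\log(m_j'-m_j)\to-\infty.\qedhere
\]
\end{proof}

\section{Extensions and open questions}

The proof of Theorem~\ref{th_most} uses no topology. It needs only that the
crossing event is increasing and non-trivial, and that a crossing of a box, or of
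a translate with the same base, is a crossing of any thicker box containing it.
The theorem therefore holds, with the same constant, for chains with integer
coefficients, and for crossings that are required to be embedded discs.

Two questions remain. The first is whether exceptional thicknesses occur at all
in large boxes of bounded aspect ratio. By Theorem~\ref{th_half} and
Lemma~\ref{l_dual}, the cubes $B(n,n)$ in dimension $2k$ would have a sharp
threshold at $1/2$ if one could show that, for fixed $M$ and $p>1/2$,
\[
 \Pr_p\bigl(H_k(n,n+M)\bigr)-\Pr_p\bigl(H_k(n,n)\bigr)\to0
 \qquad\hbox{as }n\to\infty.
\]
We expect this to be true, but have no proof for $k\ge2$. The second question is
whether the function $\lambda$ of Theorem~\ref{th_limit} is a constant that does
not depend on the subsequence. For $2\le k\le d-2$ this seems to require a way of
gluing random surfaces together.

\end{document}
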